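\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sh}{\mathsf{Sh}}
\newcommand{\ex}{\mathrm{ex}}

\title{Sharp bounds for clique subdivisions via crux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a graph of large average degree $d$, and let $C$ be the least order of a subgraph of average degree at least $\alpha d$. For every $0<\alpha<1$ and $\theta<(1-\alpha)^2$, we show that $G$ contains a subdivision of a clique of order $\min\{\theta d,\ c\sqrt{C/\log(2+C/d)}\}$, where $c=c(\alpha,\theta)>0$. This has the right order of magnitude for every pair $(d,C)$, and $\theta$ cannot exceed $1-\alpha/2$. It strengthens the theorem of Yang and Yang on a conjecture of Liu and Montgomery. As one consequence, every $C_6$-free graph of average degree $d$ contains a subdivision of a clique of order $(1-o(1))d$.
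\end{abstract}

\section{Introduction}
A \emph{subdivision} of a graph $H$, written $TH$, arises when the edges of $H$ are replaced with internally disjoint paths. Bollob\'as and Thomason \cite{BT} and Koml\'os and Szemer\'edi \cite{KS} showed that average degree $d$ forces a $TK_t$ with $t=\Omega(\sqrt d)$. The graph $K_{d,d}$ has too few vertices to hold a clique subdivision of larger order of magnitude.

One can do much better once such small dense graphs are ruled out. Balogh, Liu and Sharifzadeh \cite{BLS} obtained $t=\Omega(d)$ in $C_{2k}$-free graphs for $k\ge3$. Liu and Montgomery \cite{LM} did the same for $C_4$-free graphs, settling a conjecture of Mader, and obtained $t=\Omega(d^{s/(2s-2)})$ in $K_{s,s'}$-free graphs for $s'\ge s\ge 2$. They also proposed to measure the available space directly, by a parameter that received its name in \cite{HHKLLW}.

\begin{definition}[Crux]
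For $0<\alpha<1$ and a graph $G$ with at least one edge, $C_\alpha(G)$ is the least number of vertices in a subgraph of $G$ of average degree at least $\alpha d(G)$.
\end{definition}

\begin{conj}[\cite{LM}]\label{conj}
If $d=d(G)$ and $C=C_{1/100}(G)$, then $G$ contains a $TK_t$ with $t=\Omega(\min\{d,\sqrt{C/\log C}\})$.
\end{conj}

Im, Kim, Kim and Liu \cite{IKKL} came within a factor $(\log\log t)^6$ of this bound. Yang and Yang removed that factor when $\alpha$ is small. To our knowledge, theirs has remained the best general result.

\begin{theorem}[\cite{YY}]\label{yy}
There is $c>0$ such that, for $0<\alpha\le 1/90000$, every graph $G$ with $d=d(G)$ and $C=C_\alpha(G)$ contains a subdivision of a clique of order $c\min\{d,\sqrt{C/\log C}\}$.
\end{theorem}

Our main result improves both terms in the minimum and allows every $\alpha<1$.

\begin{theorem}\label{main}
For all $0<\alpha<1$ and $0<\theta<(1-\alpha)^2$ there is $c>0$ such that the following holds for all sufficiently large $d$. Every graph $G$ with $d(G)=d$ and $C_\alpha(G)=C$ contains a $TK_{\lfloor t\rfloor}$, where
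\[
t=\min\left\{\theta d,\ c\sqrt{\frac{C}{\log(2+C/d)}}\right\}.
\]
\end{theorem}

Since $C_\alpha(G)$ is non-decreasing in $\alpha$, Theorem~\ref{main} implies Theorem~\ref{yy}, and it gives Conjecture~\ref{conj} for the original value $\alpha=1/100$. For that value the first term can be taken to be $0.98d$. The second term gains an unbounded factor over Theorem~\ref{yy} whenever $C=d^{1+o(1)}$. In that range, a lemma of \cite{IKKL} gives order $\sqrt C/\log^{11}(2+C/d)$, and we lower the exponent $11$ to $1/2$. As $C>\alpha d$, the bound $\Omega(\sqrt d)$ of \cite{BT,KS} is also included.

The next proposition shows that Theorem~\ref{main} has the right order for all $d$ and $C$, and that the best coefficient of $d$ is $1-\Theta(\alpha)$. Its last part concerns a suggestion from \cite{YY}, discussed in Section~\ref{sec:conc}.

\begin{prop}\label{sharp}
Fix $0<\alpha<1$. The implicit constants below depend only on $\alpha$.
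\begin{enumerate}[label=\rm(\roman*)]
\item For all $C\ge d\ge1$ there is a graph $G$ with $d(G)=\Theta(d)$ and $C_\alpha(G)=\Theta(C)$ whose clique subdivisions have order $O(\min\{d,\sqrt{C/\log(2+C/d)}\})$.
\item For every large integer $D$ and every $C$ there is a graph $G$ with $D-1<d(G)\le D$ and $C_\alpha(G)>C$ whose clique subdivisions have order at most $(1-\alpha/2)d(G)+5$.
\item For some $u=u(\alpha)$ there are $K_{u,u}$-free graphs $G$ of arbitrarily large average degree $d$, with $C_\alpha(G)=\Theta(d^2)$, whose clique subdivisions have order $O(d/\sqrt{\log d})$.
\end{enumerate}
\end{prop}

We derive Theorem~\ref{main} from a statement about subdivisions of general graphs (Theorem~\ref{general}), which also has the following consequences.

\begin{cor}\label{free}
Let $F$ be a fixed bipartite graph and let $G$ be $F$-free with average degree $d\to\infty$. Then $G$ contains a $TK_t$ with
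\begin{enumerate}[label=\rm(\roman*)]
\item $t\ge(1-o(1))d$, if $\ex(x,F)=O(x^{1+\tau})$ for some $0<\tau<1/2$;
\item $t=\Omega(d^{1/(2\tau)}/\sqrt{\log\log d})$, if $\ex(x,F)=O(x^{1+\tau})$ for some $1/2\le\tau<1$;
\item $t=\Omega(d^{s/(2s-2)})$, if all degrees on one side of $F$ are at most $s$, where $s\ge2$.
\end{enumerate}
\end{cor}

By \cite{BS}, part (i) covers $C_{2k}$ for every $k\ge3$, and so gives the asymptotically best constant in the theorem of \cite{BLS}. Clique subdivisions of order close to $d$ were previously found in graphs of large girth \cite{KO} and in sparse spectral expanders \cite{DKN,WYYY}. In part (ii), Theorem~\ref{yy} would give $\log d$ in place of $\log\log d$. Part (iii) extends the theorem of \cite{LM} beyond complete bipartite $F$.

\medskip
\noindent\textbf{Technical Contribution.} The proofs in \cite{LM,IKKL,YY} build tree-like units or webs around the branch vertices, one path at a time, and must protect the vicinity of each branch vertex throughout. We obtain all the paths leaving the branch vertices from one application of Menger's theorem, which is why so little degree is lost. These paths may be very long. The main new step (Claim~\ref{short}) shows that a smallest system of such paths, each ending in a star, has small total size. Haxell's matching theorem then joins the stars. When the expander is too sparse to contain large stars, a lemma of Robertson and Seymour takes over.

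Several ingredients come from earlier work. We select an expander by maximising a weighted density, following Koml\'os and Szemer\'edi \cite{KS}. The weight we use appears in the work of Wang and Yang \cite{WY} on dense minors, as does the observation that a loss of $\log^{O(1)}(n/C)$ is paid for by the surplus $n/C$ in the order $n$ of the expander. Our pruning argument is of a standard kind; compare \cite{WY}. Paths ending in stars are the branches of the units of \cite{LM,YY}. Hypergraph matchings were used to connect pairs in sublinear expanders in \cite{BM}, and the Robertson--Seymour lemma was used to find subdivisions in \cite{GM,LL}.

\section{Preliminaries}
\subsection{Notation}
We write $v(G)$, $e(G)$, $d(G)$, $\delta(G)$ and $\Delta(G)$ for the order, size, and average, minimum and maximum degree of $G$. For $U\subseteq V(G)$, let $e(U)=e(G[U])$, and let $N_G(U)$ be the set of vertices outside $U$ with a neighbour in $U$. The ball of radius $r$ about $v$ is $B^r_G(v)$. An \emph{$s$-star} is a star with $s$ leaves. Paths may have length zero, and ``disjoint'' means vertex-disjoint. A \emph{separation} of $G$ is a pair $(X,Y)$ with $X\cup Y=V(G)$ and no edge between $X\setminus Y$ and $Y\setminus X$; its \emph{order} is $|X\cap Y|$. Logarithms are natural.

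\subsection{Sublinear expander}
Given $0<\eps<1/10$ and $C\ge1$, put
\[
\rho(x)=\frac{\eps}{15\log^2(e+x/C)}.
\]
Since $\log^2(e+y)\le 2y$ for $y\ge1$, we have
\begin{equation}\label{rho}
x\rho(x)\ge \eps C/30\qquad\text{for all }x\ge C.
\end{equation}

\begin{definition}
Let $0<\beta<1$. A graph $G$ with $n\ge C$ vertices and average degree $d>0$ is an \emph{$(\eps,\beta,C)$-expander} if
\begin{enumerate}[label=({\bfseries A\arabic*})]
\item\label{A1} every $X\subseteq V(G)$ is incident with at least $d|X|/2$ edges;
\item\label{A2} $e(U)\le\beta d|U|/2$ whenever $|U|<C$;
\item\label{A3} $e(U)\le(1-\rho(x))d|U|/2$ whenever $C\le x\le n$ and $|U|\le 3x/4$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{expander}
If $1\le C\le C_\alpha(G)$ and $\beta=\alpha/(1-\eps)<1$, then $G$ contains an $(\eps,\beta,C)$-expander $G_0$ with $d(G_0)\ge(1-\eps)d(G)$.
\end{lemma}

\begin{proof}
The function $f(x)=1-\eps/\log(e+x/C)$ is increasing, with values in $(1-\eps,1)$ for $x>0$. Choose a subgraph $G_0$ maximising $d(G_0)/f(v(G_0))$, and let $n=v(G_0)$ and $d_0=d(G_0)$. Comparison with $G$ gives $d_0\ge(1-\eps)d(G)>\alpha d(G)$, so $n\ge C$. Also \ref{A2} holds, because $\alpha d(G)\le\beta d_0$.

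By maximality, $e(U)\le\frac{f(|U|)}{f(n)}\cdot\frac{d_0|U|}2$ for all $U\subseteq V(G_0)$. Taking $U=V(G_0)\setminus X$ gives \ref{A1}. For $C\le x\le n$ and $|U|\le3x/4$, we have
\[
1-\frac{f(|U|)}{f(n)}\ge f(x)-f(3x/4)\ge\frac{\eps}{\log^2(e+x/C)}\log\frac{e+1}{e+3/4}\ge\rho(x),
\]
which gives \ref{A3}.
\end{proof}

\subsection{Shadows and linked sets}
\begin{definition}[Shadow]
Let $G$ have $n$ vertices and let $\ell\in\mathbb N$. The \emph{shadow} $\Sh(W)$ of $W\subseteq V(G)$ consists of $W$ and all $v\notin W$ with $|B^\ell_{G-W}(v)|\le n/2$. For $K\ge1$, we call $G$ \emph{$(K,\ell)$-resilient} if $|\Sh(W)|\le K|W|$ whenever $|W|\le n/(8K)$.
\end{definition}

Two properties are immediate. If $W\subseteq W'$, then $\Sh(W)\subseteq\Sh(W')$. Any two vertices outside $\Sh(W)$ are joined by a path of length at most $2\ell$ in $G-W$.

\begin{definition}
A vertex set $A$ is \emph{linked} in $G$ if, for every collection of disjoint pairs from $A$, there are disjoint paths in $G$ joining these pairs. A pair $(T,A)$ of disjoint non-empty vertex sets with $|T|\le|A|$ is \emph{$(m,K)$-anchored} if, for every $Z\subseteq V(G)\setminus T$ with $|Z|\ge K|A|$, there are at least $m$ disjoint paths from $A$ to $Z$ in $G-T$.
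\end{definition}

Besides Menger's theorem, we use three published results. The first is stated with a slightly stronger hypothesis than in the original.

\begin{theorem}[Haxell \cite{Hax}]\label{haxell}
Let $(\mathcal H_i)_{i\in I}$ be finitely many families of non-empty subsets of a finite set, each subset of size at most $a$. Suppose that for every non-empty $I'\subseteq I$ and every set $W$ with $|W|\le 2a|I'|$, some member of $\bigcup_{i\in I'}\mathcal H_i$ avoids $W$. Then there are pairwise disjoint sets $E_i\in\mathcal H_i$, $i\in I$.
\end{theorem}

\begin{theorem}[Alon, Seymour and Thomas \cite{AST}]\label{ast}
If an $n$-vertex graph $G$ has no $K_h$-minor, then there is a set $S$ of at most $h^{3/2}n^{1/2}$ vertices such that every component of $G-S$ has at most $2n/3$ vertices.
\end{theorem}

\begin{theorem}[Robertson and Seymour {\cite[(5.4)]{RS}}]\label{rs}
Let $S\subseteq V(G)$, and let $B_1,\dots,B_h$ be the branch sets of a $K_h$-minor in $G$, where $h\ge 3|S|/2$. Suppose that no separation $(X,Y)$ of order less than $|S|$ has $S\subseteq X$ and $X\cap B_i=\emptyset$ for some $i$. Then, for every partition of $S$ into non-empty sets $S_1,\dots,S_j$, there are disjoint connected subgraphs $F_1,\dots,F_j$ of $G$ with $V(F_i)\cap S=S_i$ for all $i$.
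\end{theorem}

\section{Main lemmas and overviews}
We prove a statement that takes into account any extra information on the growth of balls. Say that a graph $G$ of average degree $d$ has \emph{$(r,b,p)$-growth} if, for every $0<\sigma\le1$ and every subgraph $G'$ with $\delta(G')\ge\sigma d$, each ball of radius $r$ in $G'$ has at least $\sigma^pb$ vertices. Every such $G$ has $(1,d,1)$-growth.

\begin{theorem}\label{general}
For all $0<\alpha<1$, $0<\theta<(1-\alpha)^2$ and $p\ge1$ there is $c>0$ such that the following holds for all sufficiently large $d$. Let $G$ have average degree $d$ and $(r,b,p)$-growth, where $r\in\mathbb N$, $r\le\log d$ and $b\ge1$. Let $1\le C\le C_\alpha(G)$ and $\Lambda=r+\log(2+C/b)$. Then $G$ contains a $TH$ for every graph $H$ with
\[
1\le\Delta(H)\le\theta d,\qquad v(H)\Delta(H)\le cC/\Lambda,\qquad v(H)\le\exp(d^{1/10}).
\]
\end{theorem}

Theorem~\ref{main} follows on taking $(r,b,p)=(1,d,1)$ and $H=K_{\lfloor t\rfloor}$, since then $\Lambda\le3\log(2+C/d)$. The proof of Theorem~\ref{general} rests on four lemmas. The first will show that our expander is resilient.

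\begin{lemma}[Pruning]\label{prune}
Let $G$ be an $n$-vertex $(\eps,\beta,C)$-expander of average degree $d$, and put $\gamma=\rho(n)$ and $K=5/\gamma$. For every $W\subseteq V(G)$ with $|W|\le n/(8K)$ there is $U\supseteq W$ with $|U|\le K|W|$ such that $\delta(G-U)\ge\gamma d/4$ and $|N_{G-U}(Z)|\ge\gamma|Z|/4$ for all $Z\subseteq V(G-U)$ with $|Z|\le n/2$.
\end{lemma}

The second supplies the candidates for branch vertices. Each of its two assertions costs one factor $1-\beta$ in the degree.

\begin{lemma}[Stars]\label{stars}
Let $G$ be an $n$-vertex $(\eps,\beta,C)$-expander of average degree $d$ that is $(K,\ell)$-resilient. Let $q,D\in\mathbb N$ and $k=qD$ satisfy $D\le(1-\beta-\eps)d$ and $k\le\min\{\eps C/40,\ n/(8K)\}$. Then $G$ contains $q$ disjoint $D$-stars. If $T$ is the set of their centres and $A$ the set of their leaves, then $(T,A)$ is $((1-\beta)k-q,K)$-anchored.
\end{lemma}

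The last two lemmas turn an anchored pair into a linked set. In both, $G$ is an $n$-vertex $(K,\ell)$-resilient graph and $(T,A)$ is an $(m,K)$-anchored pair with $|A|=k$.

\begin{lemma}[Dense]\label{dense}
Let $0<\eps<1$ and $s=\lceil10K^2\ell/\eps\rceil$. Suppose that $40K^2ks\le n$, and that $\Delta(G-W)\ge s$ whenever $|W|\le n/(8K)$. Then some $A'\subseteq A$ with $|A'|\ge m-\eps k$ is linked in $G-T$.
\end{lemma}

\begin{lemma}[Sparse]\label{sparse}
Let $h=\lceil(K+3)k\rceil$ and suppose that $k+h^{3/2}n^{1/2}\le n/(8K)$. Then some $A'\subseteq A$ with $|A'|\ge m$ is linked in $G-T$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{general}]
Choose $0<\eps<1/10$ so small that $\beta=\alpha/(1-\eps)$ and $\kappa=1-\beta-3\eps$ satisfy $\kappa>0$ and $\theta\le(1-\eps)\kappa^2$. Implicit constants in this proof depend only on $\alpha,\theta,p,\eps$. We take $c$ small and $d$ large in terms of these.

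Let $G_0$ be given by Lemma~\ref{expander}, with $n\ge C$ vertices and average degree $d_0\ge(1-\eps)d$. In particular, $n\ge d/2$ is large. Put
\[
L=\log(e+n/C),\quad \gamma=\rho(n),\quad K=5/\gamma,\quad
\ell=r+\left\lceil K\log\big(2+(8/\gamma)^pn/b\big)\right\rceil.
\]
We claim that $G_0$ is $(K,\ell)$-resilient. Given $W$ with $|W|\le n/(8K)$, take $U$ from Lemma~\ref{prune}. As $\delta(G_0-U)\ge\gamma d/8$, every ball of radius $r$ in $G_0-U$ has at least $(\gamma/8)^pb$ vertices. As long as a ball has at most $n/2$ vertices, increasing its radius by one multiplies its size by at least $1+\gamma/4\ge e^{1/K}$. By the choice of $\ell$, all balls of radius $\ell$ in $G_0-U$ therefore have more than $n/2$ vertices. Hence $\Sh(W)\subseteq U$, as required.

Now let
\[
q=\lceil v(H)/\eps\rceil,\quad D=\left\lceil\max\{1/\eps,\ \Delta(H)/\kappa\}\right\rceil,\quad k=qD,\quad s=\lceil10K^2\ell/\eps\rceil.
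\]
Then $k=O(v(H)\Delta(H))=O(cC/\Lambda)$, so $k\le\eps C/40$. Since $\Delta(H)/\kappa\le\kappa d_0$, we have $D\le(1-\beta-\eps)d_0$. Moreover $K=O(L^2)$ and
\[
\log\big(2+(8/\gamma)^pn/b\big)\le\log(2+C/b)+\log(n/C)+p\log(8/\gamma)=O(L\Lambda).
\]
Thus $\ell=O(L^3\Lambda)$ and $s=O(L^7\Lambda)$. Using $L^{11}=O(n/C)$, we get $K^2ks=O(cCL^{11})=O(cn)$, and so
\begin{equation}\label{room}
40K^2ks\le n.
\end{equation}
By Lemma~\ref{stars}, $G_0$ contains $q$ disjoint $D$-stars whose centres $T$ and leaves $A$ form an $(m,K)$-anchored pair, where $m=(1-\beta)k-q\ge(1-\beta-\eps)k$.

Suppose first that $\gamma d_0/4\ge s$. By Lemma~\ref{prune} and \eqref{room}, the hypotheses of Lemma~\ref{dense} hold.

Suppose instead that $\gamma d_0/4<s$. Since $C,b\ge1$ and $r\le\log d$, we have $K=O(\log^2n)$, $\ell=O(\log^3n)$ and $s=O(\log^7n)$. Hence $d=O(\log^9n)$ and
\[
k=O\big(d\exp(d^{1/10})\big)=\exp\big(O(\log^{9/10}n)\big).
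\]
As $n$ is large, the hypothesis of Lemma~\ref{sparse} holds.

In either case, some $A'\subseteq A$ with $|A'|\ge m-\eps k\ge(\kappa+\eps)k$ is linked in $G_0-T$. The stars with fewer than $\kappa D$ leaves in $A'$ account for at most $\kappa k$ vertices of $A'$. So at least $\eps q\ge v(H)$ stars have at least $\kappa D\ge\Delta(H)$ leaves in $A'$. Assign distinct such stars to the vertices of $H$. For each edge $uv$ of $H$, choose a leaf in $A'$ from the star of $u$ and one from the star of $v$, using no leaf twice. Join these pairs by disjoint paths in $G_0-T$. Together with the edges from the chosen leaves to their centres, the paths form a $TH$.
\end{proof}

\subsection{Proof sketch of the lemmas}
Lemmas~\ref{prune} and~\ref{stars} compare the number of edges incident with a set, bounded below by \ref{A1}, with the number of edges inside a slightly larger set, bounded above by \ref{A2} or \ref{A3}.

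For Lemma~\ref{dense}, we join $A$ to the centres of disjoint $s$-stars and minimise the total length of the paths. If some path were not contained in the shadow of $T$ and the final segments of the paths, then one of the paths could be diverted to a new star and shortened. So the paths occupy $O(K\ell k)$ vertices. Their shadow is then much smaller than the union of the stars, and after discarding a few stars we can verify Haxell's condition. For Lemma~\ref{sparse}, we find a large clique minor and apply Theorem~\ref{rs} at a smallest separator between $A$ and the minor.

We prove the first two lemmas here and the other two in Section~\ref{sec:link}.

\begin{proof}[Proof of Lemma~\ref{prune}]
Start with $X=\emptyset$ and $U=W$, and perform the following operations for as long as one is possible.
\begin{itemize}
\item If a vertex has degree less than $\gamma d/4$ in $G-U$, add it to both $X$ and $U$.
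\item If $Z\subseteq V(G-U)$ has $|Z|\le n/2$ and $|N_{G-U}(Z)|<\gamma|Z|/4$, add $Z$ to $X$ and add $Z\cup N_{G-U}(Z)$ to $U$.
\end{itemize}
At all times $X\subseteq U$ and $|U|\le|W|+(1+\gamma/4)|X|$, and at most $\gamma d|X|/4$ edges join $X$ to $V(G)\setminus U$.

It suffices to show that $|U|\le K|W|$ throughout. If this holds before an operation, then $|U|\le n/8+(1+\gamma/4)n/2\le3n/4$ afterwards. By \ref{A1}, and \ref{A3} with $x=n$,
\[
|X|\le(1-\gamma)|U|+\gamma|X|/2\le|W|+(1-\gamma/4)|X|.
\]
Hence $|X|\le4|W|/\gamma$ and $|U|\le(2+4/\gamma)|W|\le K|W|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{stars}]
Note that $C\ge40/\eps$. Let $W$ be any set with $|W|\le\eps C/4$. Partition $V(G)\setminus W$ into $j\le4n/C$ sets $V_1,\dots,V_j$, each of size at most $C/2$. By \ref{A2}, the number of edges incident with $W$ is at most
\[
\sum_{i=1}^je(W\cup V_i)\le\frac{\beta d}2(n+j|W|)\le(\beta+\eps)\frac{dn}2.
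\]
So $G-W$ has a vertex of degree at least $(1-\beta-\eps)d\ge D$. As $q(D+1)\le\eps C/4$, the stars can be chosen greedily.

Suppose that the second assertion fails for a set $Z$ with $|Z|\ge Kk$. By Menger's theorem, some set $S$ with $|S|<(1-\beta)k-q$ meets every path from $A$ to $Z$ in $G-T$. Let $W=S\cup T$, so that $|W|<(1-\beta)k$. Since $|\Sh(W)|<Kk$, there is a vertex $z\in Z\setminus\Sh(W)$. The component of $G-W$ containing $z$ has more than $n/2$ vertices and avoids $A$. Let $U$ be the set of all vertices of $G$ outside this component. Then $A\cup W\subseteq U\subseteq\Sh(W)$, so $k\le|U|\le n/8$.

Every edge incident with $U\setminus W$ lies inside $U$, so \ref{A1} gives $d(|U|-|W|)/2\le e(U)$. If $|U|<C$, then \ref{A2} yields $|W|\ge(1-\beta)|U|\ge(1-\beta)k$. If $|U|\ge C$, then \ref{A3} with $x=4|U|/3$ and \eqref{rho} yield $|W|\ge\rho(x)|U|\ge\eps C/40\ge k$. Both conclusions contradict $|W|<(1-\beta)k$.
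\end{proof}

\section{Proofs of Lemmas~\ref{dense} and~\ref{sparse}}\label{sec:link}
In both proofs we may assume that $m$ is a positive integer, and we write $M=n/(8K)$.

\begin{proof}[Proof of Lemma~\ref{dense}]
We are given that $5Kks\le M$.

\medskip
\noindent\textbf{Phase 1. Joining $A$ to stars by paths of small total length.}
\medskip

A \emph{broom system} consists of paths $P_1,\dots,P_m$ and sets $L_1,\dots,L_m$ such that
\begin{enumerate}[label=({\bfseries B\arabic*})]
\item the $P_i$ are disjoint paths in $G-T$, and $P_i$ runs from a vertex $a_i\in A$ to a vertex $z_i$;
\item the $L_i$ are pairwise disjoint, and $L_i$ consists of $s$ neighbours of $z_i$.
\end{enumerate}
We allow the sets $L_i$ to meet $T$ and the paths. Since $k+\lceil Kk\rceil(s+1)\le5Kks\le M$, we can greedily find $\lceil Kk\rceil$ disjoint $s$-stars in $G-T$. As $(T,A)$ is anchored, $m$ disjoint paths in $G-T$ join $A$ to their centres. So a broom system exists, and $m\le k$.

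Fix a broom system minimising $\sum_iv(P_i)$, and put $W_*=T\cup\bigcup_iV(P_i)$.

\begin{claim}\label{short}
$|W_*|\le4K\ell k$.
\end{claim}

\begin{proof}
Let $W_0$ consist of $T$ and the last $2\ell+1$ vertices of each $P_i$, or all of $P_i$ if it has fewer vertices. Then $|W_0|\le4\ell k\le M$, so $|\Sh(W_0)|\le4K\ell k$. We show that $W_*\subseteq\Sh(W_0)$.

Suppose that a vertex $x$ on one of the paths is not in $\Sh(W_0)$. The set $W_1=\Sh(W_0)\cup\bigcup_iL_i$ has at most $4K\ell k+sk\le M$ vertices. So $G-W_1$ contains an $s$-star, with centre $z$ and leaf set $L'$, say. Both $x$ and $z$ lie outside $\Sh(W_0)$, so $G-W_0$ contains a path $Q$ from $x$ to $z$ of length at most $2\ell$.

Let $y$ be the last vertex of $Q$ that lies on one of the paths, say on $P_j$. As $y\notin W_0$, at least $2\ell+1$ vertices follow $y$ on $P_j$. Replace them with the at most $2\ell$ vertices that follow $y$ on $Q$, and replace $L_j$ with $L'$. The result is a broom system whose paths have fewer vertices in total, a contradiction.
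\end{proof}

\noindent\textbf{Phase 2. Linking the stars.}
\medskip

Call $J\subseteq\{1,\dots,m\}$ \emph{blocked} if there is a set $W$ with $|W|\le6\ell|J|$ such that $L_j\subseteq\Sh(W_*\cup W)$ for all $j\in J$. In that case $|W_*\cup W|\le10K\ell k\le M$ by Claim~\ref{short}. Resilience then gives $s|J|\le10K^2\ell k$, so $|J|\le\eps k$.

The empty set is blocked. By monotonicity of shadows, the union of two disjoint blocked sets is blocked. Fix a largest blocked set $J$. Then no non-empty blocked set is disjoint from $J$. We show that $A'=\{a_i:i\notin J\}$ is linked in $G-T$.

Let $I$ be a collection of disjoint pairs of indices outside $J$. For $\{i,j\}\in I$, let $\mathcal H_{ij}$ be the family of vertex sets of paths from $L_i$ to $L_j$ in $G-W_*$ of length at most $2\ell$. We apply Theorem~\ref{haxell} with $a=2\ell+1\le3\ell$. If its hypothesis fails, then there are a non-empty $I'\subseteq I$ and a set $W$ with $|W|\le6\ell|I'|$ that meets every member of $\mathcal H_{ij}$ for every $\{i,j\}\in I'$. For each such pair, one of $L_i$ and $L_j$ must be contained in $\Sh(W_*\cup W)$. Choosing one such index from each pair gives a blocked set of size $|I'|$ disjoint from $J$, which is impossible.

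Hence there are disjoint paths $Q_{ij}$ from $L_i$ to $L_j$ in $G-W_*$, one for each $\{i,j\}\in I$. Joining the ends of $Q_{ij}$ to $z_i$ and $z_j$, and continuing along $P_i$ and $P_j$, gives the required disjoint $a_i,a_j$-paths in $G-T$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{sparse}]
Let $G'=G-T$. If $|S_0|\le h^{3/2}n^{1/2}$, then $|T\cup S_0|\le M$. So at least $7n/8$ vertices lie outside $\Sh(T\cup S_0)$, all in one component of $G'-S_0$. By Theorem~\ref{ast}, $G'$ has a $K_h$-minor. Let $B_1,\dots,B_h$ be its branch sets.

Call a separation $(X,Y)$ of $G'$ \emph{admissible} if $A\subseteq X$ and $X\cap B_i=\emptyset$ for some $i$. As $h>k$, the separation $(A,V(G'))$ is admissible. Choose an admissible $(X,Y)$ of least order and put $S=X\cap Y$, so that $|S|\le k$. Let $I$ be the set of indices $i$ with $B_i\cap S=\emptyset$. Then $|I|\ge(K+2)k$. Since the branch sets are connected and pairwise adjacent, $B_i\subseteq Y\setminus X$ for every $i\in I$. Thus $S$ separates $A$ from a set of at least $Kk$ vertices in $G'$, and so $|S|\ge m$.

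There are $|S|$ disjoint paths from $A$ to $S$ in $G'[X]$. Otherwise Menger's theorem gives a separation $(X_1,X_2)$ of $G'[X]$ of order less than $|S|$ with $A\subseteq X_1$ and $S\subseteq X_2$. Then $(X_1,X_2\cup Y)$ is admissible and has the same order, contrary to minimality. Each of these paths meets $Y$ only in its end in $S$. Let $A'\subseteq A$ be the set of their starting vertices, so that $|A'|=|S|\ge m$.

Similarly, no separation $(Y_1,Y_2)$ of $G'[Y]$ of order less than $|S|$ has $S\subseteq Y_1$ and $Y_1\cap B_i=\emptyset$ for some $i\in I$, since $(X\cup Y_1,Y_2)$ would be admissible. So Theorem~\ref{rs} applies to $G'[Y]$, $S$ and $(B_i)_{i\in I}$. Using partitions of $S$ into pairs and singletons, we see that any disjoint pairs from $S$ can be joined by disjoint paths in $G'[Y]$ that meet $S$ only in their ends. Extending these along the paths from $A'$ to $S$ shows that $A'$ is linked in $G'$.
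\end{proof}

\section{Concluding remarks}\label{sec:conc}
The best coefficient of $d$ in Theorem~\ref{main} lies between $(1-\alpha)^2$ and $1-\alpha/2$, and we have not determined it. In our proof, all loss beyond an arbitrarily small amount occurs in Lemma~\ref{stars}.

Yang and Yang \cite{YY} suggested that the logarithm in Theorem~\ref{yy} might be removable when a fixed bipartite graph is excluded. Proposition~\ref{sharp}(iii) shows that this fails if the bound is expressed through the crux of the host graph. If it is expressed through the Tur\'an exponent of the excluded graph, then Corollary~\ref{free} removes the logarithm in cases (i) and (iii), and replaces it with $\log\log d$ in general. We do not know whether this last factor is needed.

\appendix
\section{Proof of Proposition~\ref{sharp}}
\emph{Parts (i) and (iii).} We adapt the blow-up construction of \cite{LM}. By Friedman's theorem \cite{Fr}, there are an even $r=r(\alpha)\ge4$ and an $N_0=N_0(\alpha)$ such that, for each $N\ge N_0$, some $r$-regular graph $\Gamma$ on $N$ vertices has all non-trivial eigenvalues at most $\alpha r/2$ in absolute value. Let $R$ be an $s$-regular bipartite graph on $m$ vertices whose second largest eigenvalue is at most $\alpha s/2$. Let $G$ be the tensor product of $\Gamma$ and $R$: the vertices $(x,y)$ and $(x',y')$ are adjacent when $xx'\in E(\Gamma)$ and $yy'\in E(R)$.

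The graph $G$ is bipartite and $rs$-regular, with $n=Nm$ vertices. Its eigenvalues are products of those of $\Gamma$ and $R$, so the second largest is at most $\alpha rs/2$. Hence $d(G[U])\le rs(|U|/n+\alpha/2)$ for every non-empty $U$, and $\alpha n/2\le C_\alpha(G)\le n$. Projecting to $\Gamma$ shows that balls of radius $j$ in $G$ have at most $mr^{j+1}$ vertices.

Suppose that $G$ contains a $TK_t$ with $t\ge8$. Keep $w\ge t/2$ branch vertices from one side of $G$. Each of the $\binom w2$ paths between them has an internal vertex. Choose $j\ge2$ such that at least half of these paths have length at least $j$, and at least half have length at most $j$. Counting internal vertices gives $t^2j=O(n)$. Also, some branch vertex $v$ has at least $w/2$ of the kept branch vertices in $B_G^j(v)$. Every path between two of these has an internal vertex in $B_G^{j+1}(v)$, so $t^2=O(mr^j)$. We use the second bound if $r^j\le\sqrt N$ and the first otherwise. In both cases
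\[
t^2=O(n/\log N).
\]
We also have $t\le rs+1$.

For (i), take $s=\lceil d\rceil$, $R=K_{s,s}$ and $N=N_0+\lceil C/d\rceil$.

For (iii), let $q$ be a large prime and let $R$ be the bipartite double cover of the projective norm graph on $\mathbb F_{q^2}\times\mathbb F_q^*$. This graph $R$ is $K_{3,3}$-free and $(q^2-1)$-regular, has $2q^2(q-1)$ vertices, and has second largest eigenvalue at most $q$ \cite{ARS,Sz}. With $N=q$ we get $d(G)=\Theta(q^2)$ and $n=\Theta(q^4)$, which gives the stated bounds. Each side of a $K_{3r,3r}$ in $G$ would have at most $r$ distinct first coordinates, and hence at least three distinct second coordinates. This would give a $K_{3,3}$ in $R$, so we may take $u=3r$.

\medskip
\noindent\emph{Part (ii).} Let $a=\lfloor\alpha D/2\rfloor-2$. Take a $(D-2a)$-regular graph $\Gamma$ of girth greater than $C$, and form $G$ by adding $a$ independent vertices, each joined to all of $\Gamma$. If $\Gamma$ has enough vertices, then $D-1<d(G)\le D$. A subgraph of $G$ on at most $C$ vertices meets $\Gamma$ in a forest, so its average degree is at most $2a+2<\alpha d(G)$. Thus $C_\alpha(G)>C$. A $TK_t$ with $t>a$ has a branch vertex in $\Gamma$, so $t\le D-a+1\le(1-\alpha/2)d(G)+5$. \qed

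\section{Proof of Corollary~\ref{free}}
In (i) and (ii), choose $a\ge1$ with $\ex(x,F)\le ax^{1+\tau}$ for all $x$. Then $C_\alpha(G)\ge(\alpha d/(2a))^{1/\tau}$. If $\tau<1/2$, then Theorem~\ref{main} gives a $TK_{\lfloor\theta d\rfloor}$ for every fixed $\theta<1$ and large $d$, by taking $\alpha$ small. This proves (i).

For (ii) and (iii) we use Theorem~\ref{general} with $\alpha=1/2$, $\theta=1/5$ and $H$ a clique. Let $G'\subseteq G$ have minimum degree at least $\delta=\sigma d$, where $0<\sigma\le1$, and let $v\in V(G')$.

\medskip
\noindent\emph{Part (ii).} Let $X=B^j_{G'}(v)$ and $Y=B^{j+1}_{G'}(v)$. Cover $Y$ by at most $|Y|/|X|$ sets, each containing $X$ and of size at most $2|X|$. Counting the edges incident with $X$ gives
\[
\frac{\delta|X|}2\le\frac{|Y|}{|X|}\,a(2|X|)^{1+\tau}.
\]
With $y=(\delta/(8a))^{1/\tau}$, this implies $|Y|/y\ge(|X|/y)^{1-\tau}$. Take $r=\lceil\tau^{-1}\log\log d\rceil$, so that $(1-\tau)^r\le1/\log d$. Iterating from $j=0$ and using $y\le d^{1/\tau}$, we obtain
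\[
|B^r_{G'}(v)|\ge y^{1-(1-\tau)^r}\ge e^{-1/\tau}y.
\]
So $G$ has $(r,b,1/\tau)$-growth with $b=(d/(8ea))^{1/\tau}$. Now apply Theorem~\ref{general} with $C=(d/(4a))^{1/\tau}\le d^2$, for which $\Lambda=O(\log\log d)$.

\medskip
\noindent\emph{Part (iii).} We use a count in the style of F\"uredi \cite{Fu}. Let $f=\max\{v(F),s\}$ and $p=s/(s-1)\le2$, and put $X=N_{G'}(v)$ and $Y=B^2_{G'}(v)$. Call an $s$-subset of $X$ \emph{poor} if it has fewer than $f$ common neighbours in $G'$. Every $f$-subset of $X$ contains a poor set. Otherwise we could embed one side of $F$ in that subset, and then greedily embed the side with degrees at most $s$. By averaging, a subset of $X$ of size $x\ge f$ contains at least $\binom xs/\binom fs\ge(x/f)^s$ poor sets.

For $y\in Y$, let $x_y=|N_{G'}(y)\cap X|$. Then
\[
\sum_{y\in Y}x_y\ge\delta|X|\qquad\text{and}\qquad\sum_{y:\,x_y\ge f}(x_y/f)^s\le f|X|^s.
\]
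Suppose that $|Y|<\delta^2/(2f)$. Since $|X|\ge\delta$, the terms with $x_y\ge f$ contribute at least $\delta|X|/2$ to the first sum. H\"older's inequality then gives $(\delta/2)^s\le f^{s+1}|Y|^{s-1}$. As also $|Y|\ge1$, in all cases $|Y|\ge c_F\delta^p$ for a constant $c_F>0$.

Thus $G$ has $(2,c_Fd^p,p)$-growth. Every subgraph of average degree at least $d/2$ contains one of minimum degree at least $d/4$, so $C_{1/2}(G)\ge c_F(d/4)^p$. Theorem~\ref{general} with $C=c_F(d/4)^p$ has $\Lambda=O(1)$, and gives a clique subdivision of order $\Omega(d^{p/2})$. \qed

\end{document}
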